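# Exponential blowup of optical solitons in $\mathcal{PT}$-symmetric nonlinear couplers with gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear outcome of the soliton instability in the $\mathcal{PT}$-symmetric coupler at large amplitudes. For any gain-loss coefficient $\gamma>0$, an open set of initial conditions is proved to produce a self-compressing soliton in the active waveguide. Its power and amplitude grow as $e^{2\gamma t}$ for all time, which is the largest rate the equations permit. For any $0<\gamma<1$, the high- and low-frequency solitons of sufficiently large amplitude are then shown to lie on the boundary of the blowup region. An arbitrarily small imbalance between its two components blows up the high-frequency soliton, and an arbitrarily small displacement of one component blows up the low-frequency one.

## I. Introduction

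A light pulse in a medium with gain and loss can be stationary only if it receives as much power as it gives away. In a $\mathcal{PT}$-symmetric coupler, where one waveguide is active and the other equally lossy [1], this balance holds along continuous families of solitons [2–4]. The total power is not conserved, however, so a soliton that loses its balance may grow without bound.

The linear stability of these solitons was studied by Driben and Malomed [3] and by Alexeeva, Barashenkov, Sukhorukov and Kivshar [4]. The latter authors reduced it to a one-parameter eigenvalue problem. They showed that the high-frequency soliton is unstable above a critical amplitude, and found the low-frequency soliton to be always unstable, in part by numerical means. The instability of the small low-frequency soliton was subsequently proved in Ref. [5].

The nonlinear stage is less well understood. The simulations of Ref. [4] ended, typically, in long-lived breathers (see also [6]) or in a blowup, that is, an unbounded exponential growth. Exponentially growing solutions have been established for dimers and finite chains [7,8], and finite-time collapse in supercritical spatial dimensions [9]. For the one-dimensional coupler, Pelinovsky, Zezyulin and Konotop [10] proved global existence with bounds that allow the norms to grow. To our knowledge, no solution of finite power has been proved to be unbounded in this coupler below the $\mathcal{PT}$-breaking threshold.

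This paper proves that the blowup occurs, finds its exact rate and approximate profile, and connects it to both families of solitons. The amplification law $a\propto e^{2\gamma t}$ is familiar from formal adiabatic perturbation theory [11]. The difficulty is to justify it for infinite time, since the radiation shed by the soliton is amplified too and may form solitons of its own. We measure the amplitude by the Zakharov–Shabat eigenvalue [12] and isolate the radiation by the Bäcklund transformation, following Mizumachi and Pelinovsky [13] (see also [14]). The new ingredients are a corrected amplitude whose growth law has a time-integrable error, and a proof that the orbits leaving the two solitons escape for every $0<\gamma<1$.

The paper is organized as follows. Section II introduces the model, and Sec. III states the results. Section IV sets up the framework. The blowup is established in Sec. V. Sections VI and VII follow the perturbed solitons into the blowup region, and Sec. VIII summarises the conclusions. Three Appendices contain proofs of auxiliary statements.

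## II. The model

The mode amplitudes in the active and lossy waveguides satisfy

$$
\begin{aligned}
iu_t+u_{xx}+2|u|^2u&=-v+i\gamma u,\\
iv_t+v_{xx}+2|v|^2v&=-u-i\gamma v,
\end{aligned}\tag{2.1}
$$

with $\gamma>0$. We write $\mathcal N(u)=iu_{xx}+2i|u|^2u$ and $\langle f,h\rangle=\mathrm{Re}\int\bar fh\,dx$. The $L^2$ norm is $\|\cdot\|$. The letter $C$ denotes constants that may depend on $\gamma$.

The powers $P_u=\|u\|^2$, $P_v=\|v\|^2$ and $P=P_u+P_v$ obey

$$
\dot P=2\gamma P-4\gamma P_v. \tag{2.2}
$$

The linear terms on the right of (2.1) are bounded in $L^2$, so the standard theory [15] applies. Solutions with $L^2$ data are global, retain their Sobolev regularity, and depend continuously on the data in $C_tL^2\cap L^4_tL^\infty$ on bounded time intervals. We compute with smooth solutions. The resulting inequalities, in integrated form, extend to $L^2$ data by approximation.

There is a limit to how fast a solution can grow. The integral

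$$
\mathcal H=\int\left(|u_x|^2+|v_x|^2-|u|^4-|v|^4-2\,\mathrm{Re}\,u\bar v\right)dx
$$

satisfies [4]

$$
\dot{\mathcal H}=2\gamma\int\left(|u_x|^2-2|u|^4-|v_x|^2+2|v|^4\right)dx .
$$

The inequality $\|f\|_\infty^2\le\|f\|\,\|f_x\|$ gives $\dot{\mathcal H}\le2\gamma\mathcal H+C(P+P^3)$ and $\|u_x\|^2+\|v_x\|^2\le2\mathcal H+C(P+P^3)$. Together with (2.2), this shows that every $H^1$ solution has

$$
P=O(e^{2\gamma t}),\qquad \|u\|_\infty=O(e^{2\gamma t}),\qquad \|u_x\|=O(e^{3\gamma t}). \tag{2.3}
$$

## III. Solitons

By a *scalar soliton* we mean a function

$$
Q=a\,\mathrm{sech}[a(x-X)]\,e^{ik(x-X)+i\phi},\qquad a>0 .
$$

It has $\|Q\|^2=2a$, and it solves $Q_t=\mathcal N(Q)$ when $a,k$ are constant, $\dot X=2k$ and $\dot\phi=a^2+k^2$.

For $\gamma<1$, let $\sin\theta=\gamma$. The coupler supports the solitons

$$
u=e^{-i\theta}v,\qquad v=a\,\mathrm{sech}(ax)\,e^{i(a^2+\cos\theta)t}.
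$$

The high-frequency soliton $\vec\psi_+$ has $\cos\theta>0$, and the low-frequency soliton $\vec\psi_-$ has $\cos\theta<0$.

Our first result identifies a region of blowup.

**Theorem 1.** *Let $\gamma>0$. There is $\delta_1>0$ such that for each $0<\delta\le\delta_1$ there is $a_1$ with the following property. Suppose that*

$$
\|u-Q_0\|^2+\|v\|^2<\delta a_0 \tag{3.1}
$$

*at $t=0$, for some scalar soliton $Q_0$ of amplitude $a_0\ge a_1$. Then there are scalar solitons $Q(t)$, of amplitude $a(t)$, such that for all $t\ge0$*

$$
\|u-Q(t)\|^2+\|v\|^2\le C\delta\,a(t),\qquad
\left|\frac{a(t)}{a_0e^{2\gamma t}}-1\right|\le C\sqrt\delta .
$$

*As $t\to\infty$, the quantities $e^{-2\gamma t}a(t)$ and $e^{-2\gamma t}P_u$ have finite positive limits, and $e^{-2\gamma t}P_v\to0$. For $H^1$ data, $e^{-2\gamma t}\|u\|_\infty$ and $e^{-3\gamma t}\|u_x\|$ stay between positive constants.*

Thus all three bounds in (2.3) are attained. The second result says that the unstable solitons lead into this region.

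**Theorem 2.** *Let $0<\gamma<1$ and $0<\delta\le\delta_1$. There are $a_2,\sigma_0>0$ such that the following holds whenever $a\ge a_2$ and $0<\sigma\le\sigma_0$. Take $v(x,0)=a\,\mathrm{sech}(ax)$ and*

$$
\begin{aligned}
u(x,0)&=e^{-i\theta}(a+\sigma)\,\mathrm{sech}[(a+\sigma)x] &&\text{if }\cos\theta>0,\\
u(x,0)&=e^{-i\theta}a\,\mathrm{sech}(ax-\sigma) &&\text{if }\cos\theta<0 .
\end{aligned}\tag{3.2}
$$

*Then the solution satisfies the hypothesis of Theorem 1 at some finite time.*

The data (3.2) tend to $\vec\psi_\pm$ in every Sobolev norm as $\sigma\to0$. Condition (3.1) is open, so an $L^2$ neighbourhood of each of these data blows up as well.

## IV. Framework

### A. Separating the soliton from the radiation

The equation $u_t=\mathcal N(u)$ is the compatibility condition of the Lax pair [12,13]

$$
\Psi_x=\begin{pmatrix}\zeta&u\\-\bar u&-\zeta\end{pmatrix}\Psi,\qquad
\Psi_t=i\begin{pmatrix}2\zeta^2+|u|^2&u_x+2\zeta u\\ \bar u_x-2\zeta\bar u&-2\zeta^2-|u|^2\end{pmatrix}\Psi. \tag{4.1}
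$$

Fix a small $\delta_0>0$. Let $\mathcal T$ be the set of $u\in L^2$ for which the first equation has a nonzero $L^2$ solution with

$$
\zeta=\tfrac12(a+ik),\qquad a>0,\qquad \|u\|^2<(2+\delta_0)a .
$$

For $u\in\mathcal T$, put $I=\int\Psi_1\Psi_2\,dx$ and define

$$
w=u+\frac{2a\Psi_1\bar\Psi_2}{|\Psi_1|^2+|\Psi_2|^2},\qquad
Y=\mathrm{Im}\left(\frac1I\int x\Psi_1\Psi_2\,dx\right).
$$

The field $w$ is the radiation: it vanishes when $u$ is a scalar soliton. First-order perturbation theory gives the differential of the eigenvalue,

$$
\mathrm d\zeta[h]=-\frac1{2I}\int\left(h\Psi_2^2+\bar h\Psi_1^2\right)dx. \tag{4.2}
$$

We denote the gradient of $a$ by $g$, so that $\mathrm da[h]=\langle g,h\rangle$. At a scalar soliton, (4.2) gives

$$
g=Q,\qquad \mathrm dk[h]=a^{-1}\langle-i(Q_x-ikQ),h\rangle . \tag{4.3}
$$

These objects are covariant under phase rotations, translations and multiplication by $e^{i\kappa x}$, and $Y$ is invariant. The scaling $u\mapsto\lambda u(\lambda x)$ multiplies $a,k$ by $\lambda$ and $Y$ by $1/\lambda$. It acts on $w$ and $g$ as it does on $u$.

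**Lemma 1.** *If $\delta_0$ is small enough, then $\mathcal T$ is open, the eigenvalue in its definition is unique, and $a,k,Y,w,g$ are smooth functions of $u\in\mathcal T$. (The last two take values in $L^2$.) Each $u\in\mathcal T$ has a nearby scalar soliton $Q$, with the same $a$ and $k$, fixed by*

$$
\langle u-Q,iQ\rangle=\langle u-Q,Q_x-ikQ\rangle=0 . \tag{4.4}
$$

*Moreover:*

*(a) $\|u\|^2=2a+\|w\|^2$.*

*(b) When $a=1$, the above functions and their first two differentials are bounded, except for $k$ itself, and*

$$
\|u-Q\|\le C\|w\|,\qquad \|u-Q\|_\infty\le C\|w\|_\infty,
$$

$$
|g-Q|\le Ce^{-|x-X|/2}\min(\|w\|,\|w\|_\infty).
$$

*(c) There is $c>0$ such that $\|u-Q_0\|\le c\sqrt{a_0}$, with $Q_0$ a scalar soliton of amplitude $a_0$, implies $u\in\mathcal T$ and $\|w\|+|a-a_0|/\sqrt{a_0}\le C\|u-Q_0\|$.*

The proof is in Appendix A. By (b) and (c), a solution cannot leave $\mathcal T$ while $\|w\|^2/a$ is sufficiently small.

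### B. Rate equations

**Lemma 2.** *If $u(t)\in\mathcal T$ solves $u_t=\mathcal N(u)+h$, then*

$$
\dot a=\langle g,h\rangle,\qquad \dot k=\mathrm dk[h],\qquad w_t=\mathcal N(w)+\mathrm dw[h], \tag{4.5}
$$

$$
\dot Y=\langle g,u\rangle-2a+\mathrm dY[h], \tag{4.6}
$$

$$
g_t=ig_{xx}+4i|u|^2g-2iu^2\bar g+\mathrm dg[h]. \tag{4.7}
$$

*While $a$, $1/a$ and $k$ are bounded, we also have*

$$
|\dot X-2k|+|\dot\phi-a^2-k^2|\le C(\|w\|_\infty+\|h\|). \tag{4.8}
$$

*Proof.* By the chain rule, it suffices to check (4.5)–(4.7) for $h=0$. In that case $\zeta$ is conserved and $\Psi$ can be evolved by (4.1). The field $-w$ is the classical Bäcklund transform of $u$, and so solves the same equation; see Eq. (10) of Ref. [13]. This gives (4.5).

Equations (4.1) imply the local conservation law

$$
\partial_t(\Psi_1\Psi_2)=i\,\partial_x\left(u\Psi_2^2+\bar u\Psi_1^2+4\zeta\Psi_1\Psi_2\right).
$$

Hence $I$ is constant and, by (4.2),

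$$
\frac d{dt}\,\frac1I\int x\Psi_1\Psi_2\,dx=2i\left(\mathrm d\zeta[u]-2\zeta\right).
$$

The imaginary part is (4.6).

Next, differentiate the identity $\langle g,\mathcal N(u)\rangle=0$ with respect to $u$. The Hessian of $a$ is symmetric, so $\mathrm dg[\mathcal N(u)]=-(\mathrm d\mathcal N)^*g$. This is (4.7).

Finally, differentiate (4.4) in time. The result is a linear system for $\dot X-2k$ and $\dot\phi-a^2-k^2$. Up to $O(\|w\|)$, its matrix is triangular and invertible. Its right-hand side is $O(\|w\|_\infty+\|h\|)$, because $|\dot a|+|\dot k|\le C\|h\|$ and the pairing of $\mathcal N(u)-\mathcal N(Q)$ with either test function in (4.4) is at most $C\|u-Q\|_\infty(1+\|u-Q\|^2)$. ∎

### C. Integral estimates

The next lemma says that the time-averaged height of a weakly forced field is controlled by its power. For small fields this is a quadratic, rather than linear, bound. The proof is in Appendix B.

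**Lemma 3.** *Let $f_t=\mathcal N(f)+h$ on an interval of length $T$, with $\|h\|\le\nu$ and $\nu>0$.*

*(a) If $\|f\|^2\le m$, $\nu T\le\sqrt m$ and $Tm^2\le1$, then*

$$
\int\|f\|_\infty\,dt\le CT^{3/4}\sqrt m .
$$

*(b) For any $T$,*

$$
\int\|f\|_\infty\,dt\le C\int\left(\|f\|^2+\nu^{2/5}\right)dt+C\nu^{-2/5}.
$$

## V. Blowup

We now prove Theorem 1. By Lemma 1, the power outside the soliton,

$$
D=P-2a=\|w\|^2+\|v\|^2,
$$

initially satisfies $D\le\kappa a$, where $\kappa$ is a fixed multiple of $\delta$. Consider the maximal interval on which $D<2\kappa a$. For small $\kappa$, on this interval $u\in\mathcal T$, $P$ is comparable to $a$, and $P_v\le\kappa P$. By (2.2),

$$
\gamma P\le\dot P\le2\gamma P. \tag{5.1}
$$

### A. The corrected amplitude

Define

$$
R=\left[a^2-(\partial_x-ik)^2\right]^{-1},\qquad K=Rg,\qquad
\mathcal A=a-\gamma Y+\langle K,v\rangle .
$$

The term with $Y$ will cancel the effect of the radiation on the gain. The term with $K$ will cancel the leading effect of the lossy waveguide.

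Lemma 1 and scaling give

$$
|Y|+\|K\|_\infty\le Ca^{-1},\qquad \|\mathrm dY\|+\|K\|\le Ca^{-3/2},\qquad \|\mathrm dK\|\le Ca^{-2}.
$$

In particular, $\mathcal A=a+O(a^{-1})$.

The forcing in the $u$-equation is $h=\gamma u+iv$, with $\|h\|\le C\sqrt a$. When we combine (4.5) and (4.6), the terms $\gamma\langle g,u\rangle$ cancel exactly:

$$
\frac d{dt}(a-\gamma Y)=2\gamma a+\langle g,iv\rangle+O(a^{-1}). \tag{5.2}
$$

The operator $R$ commutes with $\partial_x^2$ and is constant under the unperturbed flow. Therefore (4.7) gives

$$
K_t=iK_{xx}+ig+ie+\mathrm dK[h],\qquad e=R\left(4|u|^2g-2u^2\bar g\right)-g .
$$

We have $R(2|Q|^2Q)=Q$, and $R$ has norm one on $L^1$ when $a=1$. Lemma 1(b) and scaling then yield $\|e\|_{L^1}\le C\|w\|/\sqrt a\le C\sqrt\kappa$. Using the $v$-equation, we obtain

$$
\frac d{dt}\langle K,v\rangle=-\langle g,iv\rangle+\langle ie,v\rangle+\langle K,2i|v|^2v\rangle+O(a^{-1}).
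$$

The cubic term is at most $2\|K\|_\infty\|v\|_\infty P_v\le C\kappa\|v\|_\infty$. Adding (5.2), we arrive at

$$
\dot{\mathcal A}=2\gamma\mathcal A+O\left(\sqrt\kappa\,\|v\|_\infty+a^{-1}\right). \tag{5.3}
$$

### B. Absorbing the error

Let $J(t)=\int_0^t(P_v/P)\,dt'$. Equation (2.2) reads

$$
\log\frac{P(t)}{P(0)}=2\gamma t-4\gamma J(t). \tag{5.4}
$$

Apply Lemma 3(b) to $v$ on each interval $[j,j+1]$, or its initial part, with $\nu=C\sqrt{P(j)}$. Divide by $P(j)$ and sum, using (5.1). This gives

$$
\int_0^t\frac{\|v\|_\infty}P\,dt'\le CJ(t)+Ca_0^{-4/5}.
$$

Hence (5.3) integrates to

$$
\log\frac{\mathcal A(t)}{\mathcal A(0)}=2\gamma t+E(t),\qquad
\int_0^t|\dot E|\,dt'\le C\sqrt\kappa\,J(t)+Ca_0^{-4/5}. \tag{5.5}
$$

Choose $\delta_1$ so that $C\sqrt\kappa\le2\gamma$ in (5.5). Subtracting (5.5) from (5.4), we find

$$
\log\frac{P(t)}{2a(t)}+2\gamma J(t)\le\frac\kappa2+Ca_0^{-4/5}\le0.6\,\kappa, \tag{5.6}
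$$

provided $a_1$ is large enough. The error made by the amplitude has been absorbed by the power dissipated in the lossy waveguide.

For small $\kappa$, inequality (5.6) keeps $D/a$ away from $2\kappa$. The maximal interval is therefore $[0,\infty)$. Since $P\ge2a$, it also gives $J(\infty)\le\kappa/\gamma$.

Consequently $E$ has total variation $O(\sqrt\delta)$, and both $e^{-2\gamma t}a$ and $e^{-2\gamma t}P$ have positive limits. The function $e^{-2\gamma t}P_v$ is integrable and has a bounded derivative, so it tends to zero. The two inequalities of Theorem 1 now follow from Lemma 1.

Finally, $\langle u,Q\rangle\ge a$ for small $\delta$, and $\|Q\|_{L^1}=\pi$. Thus $\|u\|_\infty\ge a/\pi$, and $\|u_x\|\ge\|u\|_\infty^2/\|u\|\ge a^{3/2}/C$. The matching upper bounds are (2.3). This proves Theorem 1. ∎

## VI. High- and low-frequency solitons

Let $a$ be the amplitude in Theorem 2 and put $\epsilon=a^{-2}$. Take $ax$ and $a^2t$ as the new $x$ and $t$, and divide both fields by $ae^{i\epsilon t\cos\theta}$. Equations (2.1) become

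$$
u_t=\mathcal N(u)-i\epsilon\Delta,\qquad v_t=\mathcal N(v)+i\epsilon e^{-i\theta}\Delta,\qquad \Delta=e^{i\theta}u-v. \tag{6.1}
$$

We apply Lemma 1 to both fields, labelling their parameters by $u$ and $v$. Set

$$
W=\|w_u\|+\|w_v\|,\qquad W_\infty=\|w_u\|_\infty+\|w_v\|_\infty .
$$

The separation, relative phase and detuning of the two components are

$$
\xi=X_u-X_v,\qquad \alpha=\phi_u-\phi_v-\tfrac12(k_u+k_v)\xi,\qquad \Omega=a_u^2-a_v^2 .
$$

For freely moving scalar solitons, $\dot\alpha=\Omega$ and $\dot\xi=2(k_u-k_v)$. Their overlap is

$$
\mathcal O=\int\bar Q_vQ_u\,dx=e^{i\alpha}f(\xi), \tag{6.2}
$$

where

$$
f(\xi)=a_ua_v\int\mathrm{sech}\left[a_u\left(x-\tfrac\xi2\right)\right]\mathrm{sech}\left[a_v\left(x+\tfrac\xi2\right)\right]e^{i(k_u-k_v)x}dx .
$$

When $a_u=a_v=1$ and $k_u=k_v$, we have $f=2F$ with $F(\xi)=\xi/\sinh\xi$.

While the amplitudes remain in a compact subset of $(0,\infty)$, Lemmas 1 and 2 give

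$$
\begin{aligned}
\dot a_u&=\epsilon\left[2\gamma a_u+\mathrm{Im}\,\mathcal O+O(W)\right],\\
\dot a_v&=-\epsilon\left[2\gamma a_v+\mathrm{Im}\,\mathcal O+O(W)\right].
\end{aligned}\tag{6.3}
$$

Similarly, (4.3) gives $\dot k_u=2\epsilon F'(\xi)\cos\alpha$ and $\dot k_v=-2\epsilon F'(\xi)\cos\alpha$ when $a_u=a_v=1$, $k_u=k_v$ and $W=0$.

### A. The reduced system

Introduce the slow time $s=\sqrt{8\epsilon}\,t$ and the variables

$$
p=\frac\Omega{\sqrt{8\epsilon}},\qquad q=\frac{2(k_u-k_v)}{\sqrt{8\epsilon}},\qquad y=(\alpha+\theta,\,p,\,\xi,\,q).
$$

The leading terms form the system $y'=\mathbf f(y)$, namely

$$
\alpha'=p,\qquad p'=\gamma+F(\xi)\sin\alpha,\qquad \xi'=q,\qquad q'=F'(\xi)\cos\alpha . \tag{6.4}
$$

Primes on dynamical variables denote $d/ds$. Adiabatic equations of this type are known for the conservative coupler [16].

The soliton is the equilibrium $y=0$. The linearisation $A$ has eigenvalues $\pm\sqrt{\cos\theta}$ and $\pm\sqrt{-\cos\theta/3}$, in agreement with the large-amplitude eigenvalues of Ref. [4]. One pair is real, $\pm\mu$ with $\mu>0$, and the other is imaginary.

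The unstable eigenvector is $e_+=(1,\mu,0,0)$ for $\vec\psi_+$ and $e_+=(0,0,1,\mu)$ for $\vec\psi_-$. Let $y^*(s)$ be the branch of the one-dimensional unstable manifold that leaves along $+e_+$.

**Lemma 4.** *For both solitons and every $0<\gamma<1$, $p\to+\infty$ along $y^*$.*

For $\vec\psi_+$ the orbit has $\xi\equiv0$ and

$$
\tfrac12p^2=\gamma(\alpha+\theta)+\cos\theta-\cos\alpha .
$$

The local minima of the right-hand side are at $\alpha=-\theta+2\pi j$, with values $2\pi\gamma j$. It is therefore positive for $\alpha>-\theta$ and tends to infinity, which proves the claim. For $\vec\psi_-$ both degrees of freedom take part, and the proof is given in Appendix C.

### B. Following the unstable orbit

The time spent near the soliton is unbounded as $\sigma\to0$. We therefore need error bounds that vanish at the soliton itself.

**Proposition.** *Given $p_*>0$, there are $\epsilon_0,\sigma_0,C_*>0$ with the following property. If $\epsilon\le\epsilon_0$ and $0<\sigma\le\sigma_0$, the solution with data (3.2) reaches a state with $u,v\in\mathcal T$ and*

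$$
p\ge p_*,\qquad W+|a_u-1|+|a_v-1|+|k_u|+|k_v|\le C_*\sqrt\epsilon . \tag{6.5}
$$

*Proof.* Put $\omega=W/\sqrt\epsilon$ and $\beta=|a_v-1|+|k_v|$. Suppose that $y$ and $\omega$ are bounded, $\beta\le\frac12$, and $\epsilon$ is small. Then $\|\Delta\|\le C(|y|+\sqrt\epsilon\,\omega)$.

At $W=0$, the rates of $a_{u,v}$ and $k_{u,v}$ are $\epsilon$ times smooth functions of the parameters. These functions vanish at $y=0$, whatever $a_v$ and $k_v$ are. Replacing both amplitudes by $1$ and both wavenumbers by $0$ thus changes them by $O((\beta+\sqrt\epsilon)|y|)$. Lemma 2 now gives

$$
\begin{aligned}
|y'-\mathbf f(y)|&\le C\left[(\beta+\sqrt\epsilon)|y|+\sqrt\epsilon\,\omega+\epsilon^{-1/2}W_\infty\right],\\
|\omega'|+\epsilon^{-1/2}|\beta'|&\le C\left(|y|+\sqrt\epsilon\,\omega\right).
\end{aligned}\tag{6.6}
$$

On an $s$-interval of length at most one, apply Lemma 3(a) with $T=(8\epsilon)^{-1/2}$ as an upper bound for its duration and $\sqrt m=C\sqrt\epsilon\,\sup(|y|+\omega)$. This yields

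$$
\int\epsilon^{-1/2}W_\infty\,ds\le C\epsilon^{1/8}\sup(|y|+\omega). \tag{6.7}
$$

Let $M_j=|y(j)|+\omega(j)$ be small, and put $\varkappa_j=M_j+\beta(j)+\epsilon^{1/8}$. Gronwall's inequality, (6.6) and (6.7) show that $|y|+\omega\le CM_j$ on $[j,j+1]$, and that

$$
\begin{aligned}
|y(j+1)-e^Ay(j)|&\le C\varkappa_jM_j,\\
\omega(j+1)&\le\omega(j)+C|y(j)|+C\varkappa_jM_j,\\
\beta(j+1)&\le\beta(j)+C\sqrt\epsilon\,M_j .
\end{aligned}\tag{6.8}
$$

Write $y=y_+e_++y_\perp$, with $y_\perp$ in the complementary invariant subspace of $A$. The data (3.2) have $\omega=\beta=0$, and $y$ is a positive multiple of $(0,1,0,0)$ or $(0,0,1,0)$, respectively. We can choose a norm on that subspace which $e^A$ does not increase and for which the data satisfy $|y_\perp|\le y_+$.

Fix $L$ large, and then $r_0$ small. For small $\epsilon$, (6.8) shows that the cone

$$
|y_\perp|\le y_+,\qquad \omega\le Ly_+
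$$

is preserved at integer times while $y_+<r_0$, and that $y_+$ grows by at least $e^{\mu/2}$ per step. The $M_j$ then have a bounded sum, so $\beta\le C\sqrt\epsilon$. This keeps $\varkappa_j$ small and closes the induction.

Let $j_*$ be the first integer with $y_+\ge r_0$. Then

$$
|y(s)|+\omega(s)\le Ce^{\mu(s-j_*)/2},\qquad 0\le s\le j_* .
$$

Also $j_*\to\infty$ as $\sigma\to0$, since the growth per step is bounded.

Suppose the Proposition fails. Then there are $\epsilon_n,\sigma_n\to0$ for which (6.5) with $C_*=n$ never holds. Shift $j_*$ to $s=0$. By (6.6) and (6.7), a subsequence of the $y_n$ converges to a solution of (6.4), uniformly on every compact interval. On each such interval $\omega_n$ and $\beta_n/\sqrt{\epsilon_n}$ remain bounded.

The limit decays exponentially as $s\to-\infty$ and has $y_+>0$ at negative integers. It is therefore a translate of $y^*$. By Lemma 4 it has $p>p_*$ at some finite $s$. So (6.5) holds along the subsequence with a fixed $C_*$, a contradiction. ∎

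## VII. From detuning to blowup

It remains to show that a sufficiently large detuning keeps growing until the lossy component is small. Reset $t=0$ at the state (6.5). Choose $\tau>1$ so that $e^{-2\gamma(\tau-1)}\le\delta/8$, and consider $0\le t\le\tau/\epsilon$.

In this section $C$ may depend on $\tau$ but not on $p_*$. The constant $C_*$ may depend on $p_*$ and may increase from line to line. We take $\epsilon$ small after all other choices have been made.

### A. The radiation stays small

We have $|\mathcal O|\le\pi\min(a_u,a_v)$. While $W$ is small, (6.3) therefore keeps $|\log a_u|$ and $|\log a_v|$ below $7\tau$. The wavenumbers stay bounded because their rates are $O(\epsilon)$.

By Lemma 1(a) and (4.5),

$$
\frac d{dt}\|w_u\|^2=2\langle u-g_u,-i\epsilon\Delta\rangle .
$$

Here $\Delta$ is the sum of $e^{i\theta}Q_u-Q_v$, which is bounded in $L^1$, and a term of $L^2$ norm $O(W)$. By Lemma 1(b), the right-hand side is at most $C\epsilon(W_\infty+W^2)$. The same bound holds for $w_v$.

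Lemma 3(b), with $\nu=C\epsilon$, now gives

$$
W^2(t)\le CW^2(0)+C\epsilon\int_0^t\left(W^2+\epsilon^{2/5}\right)dt'+C\epsilon^{3/5}.
$$

Gronwall's inequality shows that $W$ does remain small. Combining this with the direct consequence of (4.5), we have on the whole interval

$$
W\le C\epsilon^{1/5},\qquad W\le C_*\sqrt\epsilon+C\epsilon t. \tag{7.1}
$$

### B. The coupling averages out

Let $1\le\Lambda\le p_*$. Define time windows by $t_0=0$ and $t_{j+1}=t_j+T_j$, where $T_j=\Lambda/\Omega_j$ and $\Omega_j=\Omega(t_j)$. We prove by induction that

$$
\Omega_j\ge p_*\sqrt\epsilon+\gamma\epsilon t_j,\qquad a_u(t_j)\ge a_u(0). \tag{7.2}
$$

This holds for $j=0$. Assuming it for some $j$ with $\epsilon t_j<\tau-1$, we have $\epsilon T_j\le\sqrt\epsilon$ and $\epsilon T_j^2\le\Lambda^2/p_*^2$.

On the $j$th window put $\sqrt m=\sup W+C\epsilon T_j$. By (7.1) and (7.2), $\sqrt m\le C_*\Omega_j$ and $\sqrt m\le C\epsilon^{1/5}$. Hence $T_jm^2\le1$, and Lemma 3(a) gives

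$$
\int W_\infty\,dt\le C\left(\Lambda\sqrt m/\Omega_j\right)^{3/4}m^{1/8}\le C_*\epsilon^{1/20}.
$$

Compare $Q_u$ and $Q_v$ with the freely moving scalar solitons that coincide with them at $t_j$. By (4.5) and (4.8), the $L^2$ differences are at most

$$
C\left(\epsilon T_j+\epsilon T_j^2+\int W_\infty\,dt\right)\le C\Lambda^2/p_*^2+C_*\epsilon^{1/20}.
$$

For the free solitons, the phase $\alpha$ in (6.2) increases at the rate $\Omega_j$, and $\xi$ is linear in $t$. The function $f$ has uniformly bounded supremum and total variation. One integration by parts therefore bounds the time integral of their overlap by $C/\Omega_j$. Thus

$$
\left|\frac1{T_j}\int_{t_j}^{t_{j+1}}\mathcal O\,dt\right|\le C\left(\frac1\Lambda+\frac{\Lambda^2}{p_*^2}\right)+C_*\epsilon^{1/20}.
$$

Choose $\Lambda$ large, then $p_*$ large, and then $\epsilon$ small. The amplitudes change by $O(\sqrt\epsilon)$ within a window. Equations (6.3) then show that $\log a_u$ increases, and $\log a_v$ decreases, by at least $\gamma\epsilon T_j$ across it. Since $a_u^2(t_j)\ge\frac12$, we get $\Omega_{j+1}\ge\Omega_j+\gamma\epsilon T_j$. This completes the induction.

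The $T_j$ are bounded below, so some $t_j$ satisfies $\tau-1\le\epsilon t_j\le\tau$. At that time $a_v/a_u\le\delta/8$, and

$$
\|u-Q_u\|^2+\|v\|^2\le2a_v+CW^2<\delta a_u .
$$

This is (3.1), which is invariant under scaling. In the original variables the amplitude is $aa_u\ge a/2$, which exceeds $a_1$ for large $a$. Theorem 2 is proved. ∎

## VIII. Conclusions

Our results can be summarised as follows.

1. For every $\gamma>0$, including the whole $\mathcal{PT}$-unbroken range, the coupler has an open set of initial conditions that blow up in infinite time. The power, peak amplitude and gradient norm grow as $e^{2\gamma t}$, $e^{2\gamma t}$ and $e^{3\gamma t}$. No $H^1$ solution grows faster.

2. In this regime the active waveguide carries a self-compressing soliton, whose amplitude is asymptotic to a constant multiple of $e^{2\gamma t}$. The radiation holds a small fraction of the power for all time. The fraction held by the lossy waveguide tends to zero.

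3. For every $0<\gamma<1$, both $\vec\psi_+$ and $\vec\psi_-$ can be blown up by arbitrarily small perturbations once their amplitude is large enough. The first is triggered by an imbalance and the second by a displacement, as the simulations of Ref. [4] suggested. In both cases the relative phase unlocks and the coupling averages out.

4. We have not computed the threshold $a_2$. Our results make no claim about moderate amplitudes, where breathers were also observed [4], or about the nonlinear stability of small high-frequency solitons.

## Appendix A: Proof of Lemma 1

The ratios $r=-\Psi_1/\Psi_2$ and $\tilde r=1/r$ satisfy

$$
r_x=2\zeta r-u-\bar ur^2,\qquad \tilde r_x=-2\zeta\tilde r+\bar u+u\tilde r^2, \tag{A1}
$$

and $w=u-2ar/(1+|r|^2)$.

**The power identity.** On a half-line $x>x_0$ where $u$ has small $L^2$ norm, the first equation has an $H^1$ solution, by contraction. It generates an exponentially decaying solution of the Lax equation, with $\Psi_2=\exp\int(\bar ur-\zeta)dx$. The Wronskian is constant, so any eigenfunction is a multiple of this solution. Hence $r\to0$ at $+\infty$, and similarly $\tilde r\to0$ at $-\infty$.

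Equation (A1) gives

$$
|u|^2-|w|^2=a\,\partial_x\frac{1-|r|^2}{1+|r|^2}.
$$

Integration proves (a).

**Pointwise bounds.** There is a point where $|r|=1$. By the symmetries we may assume that $a=1$, $k=0$ and $r(0)=1$. In terms of $w$, equations (A1) become

$$
r_x=-r-w-\bar wr^2,\qquad \tilde r_x=\tilde r+\bar w+w\tilde r^2 .
$$

Put $\rho=e^{-|x|}*|w|$ and $m_0=\min(\|w\|,\|w\|_\infty)$. Then $\|\rho\|\le2\|w\|$ and $\|\rho\|_\infty\le2m_0$. Since $\|w\|^2<\delta_0$ is small, integration from the origin keeps $|r|\le2$ on $x\ge0$ and $|\tilde r|\le2$ on $x\le0$. It gives

$$
|r-e^{-x}|\le5\rho\quad(x\ge0),\qquad |\tilde r-e^{x}|\le5\rho\quad(x\le0).
$$

Hence $|u-\mathrm{sech}\,x|\le|w|+C\rho$.

Normalise $\Psi_2(0)=1$. For $x\ge0$ we have $\Psi_2=\exp\int_0^x(\bar ur-\frac12)dx'$, and

$$
|\bar ur-e^{-x}\mathrm{sech}\,x|\le C(|w|+\rho)(e^{-x}+\rho).
$$

The integral of the right-hand side over $[0,x]$ is bounded both by $C\|w\|$ and by $C(1+x)\|w\|_\infty$. The half-line $x\le0$ is treated in the same way. Thus $|\Psi|\le Ce^{-|x|/2}$, and

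$$
|\Psi-\Psi^0|\le Cm_0(1+|x|)e^{-|x|/2},\qquad \Psi^0=(-e^{-x/2},e^{x/2})\,\mathrm{sech}\,x .
$$

In particular $I=-2+O(m_0)$, and (4.2) gives $|g-\mathrm{sech}\,x|\le Cm_0e^{-|x|/2}$.

The implicit function theorem provides a position and a phase of size $O(m_0)$ for which (4.4) holds. This adjustment preserves the estimates, and the inequalities in (b) follow.

**Smoothness and uniqueness.** Regard (A1) as equations for $r\in H^1(\mathbb R_+)$ and $\tilde r\in H^1(\mathbb R_-)$, with $(u,\zeta)$ near $(\mathrm{sech}\,x,\frac12)$. The first has the linearisation $\partial_x+1-2\tanh x$ at $r=e^{-x}$. Its homogeneous solution $e^{-x}\cosh^2x$ grows exponentially, and the operator is an isomorphism from $H^1(\mathbb R_+)$ onto $L^2(\mathbb R_+)$. The second equation is its mirror image. Thus $r$ and $\tilde r$ are smooth functions of $(u,\zeta)$.

The eigenvalues near $\frac12$ are exactly the roots of $r(0)\tilde r(0)=1$. At the soliton,

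$$
\partial_\zeta r(0)=\partial_\zeta\tilde r(0)=-2\int_0^\infty\mathrm{sech}^2x\,dx=-2,
$$

so the root is locally unique and smooth in $u$. The formulas above then make $w$ smooth in $L^2$ and $e^{|x|/4}\Psi$ smooth in $L^\infty$. Hence $Y$ and $g$ are smooth. Their derivatives up to any fixed order are bounded on a small ball around $\mathrm{sech}\,x$.

For small $\delta_0$, the pointwise bounds place every $u\in\mathcal T$ well inside this ball, after normalisation. Two eigenvalues satisfying the definition of $\mathcal T$ would give two scalar solitons close to $u$. Both eigenvalues would then be close to $\frac12$, and so they coincide. Openness of $\mathcal T$ follows from continuity of the eigenvalue. Part (c) follows from (a) and the derivative bounds, since $w=0$ at a scalar soliton. ∎

## Appendix B: Proof of Lemma 3

Let $S$ be the $L^4_tL^\infty_x$ norm of $f$ on a subinterval of length $T'$. The Strichartz inequality [15] bounds $S$ by a constant times the initial $L^2$ norm plus the $L^1_tL^2_x$ norm of $2i|f|^2f+h$. Under the assumptions of (a), this gives

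$$
S\le C\sqrt m\left(1+\sqrt{T'}\,S^2\right).
$$

When $T'm^2$ is below a small absolute constant, a continuity argument yields $S\le2C\sqrt m$. A bounded number of such subintervals covers the whole interval. Hölder's inequality in time then proves (a).

For (b), put $z(t)=\|f(t)\|^2+\nu^{2/5}$. Divide the interval into consecutive pieces of length $T_j=1/(4z_j^2)$, where $z_j$ is the value of $z$ at the start of the piece.

The unperturbed flow conserves $\|f\|$, so on one piece $\|f\|$ changes by at most $\nu T_j\le\sqrt{z_j}/4$. Hence $z_j/2\le z\le2z_j$ there. Part (a), with $m=2z_j$, bounds the integral of $\|f\|_\infty$ over the piece by $C/z_j$. For a complete piece this is at most $C\int z\,dt$. For the last, incomplete piece it is at most $C\nu^{-2/5}$. ∎

## Appendix C: Escape from the low-frequency soliton

We prove Lemma 4 for $\vec\psi_-$. Put $\vartheta=\arcsin\gamma$ and $\chi=\alpha+\pi$, and define

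$$
G=\frac1F=\frac{\sinh\xi}\xi,\qquad \ell=-\frac{F'}F=\coth\xi-\frac1\xi .
$$

Primes on $F,G,\ell$ denote $d/d\xi$. The system (6.4) becomes

$$
\chi'=p,\qquad p'=\gamma-F\sin\chi,\qquad \xi'=q,\qquad q'=\ell F\cos\chi .
$$

On the unstable orbit, which leaves $\chi=\vartheta$, $\xi=0$, we have the first integral

$$
\tfrac12p^2-\tfrac12q^2=\gamma(\chi-\vartheta)+F\cos\chi-\cos\vartheta. \tag{C1}
$$

We use three elementary facts for $\xi>0$. First, $\ell$ is positive, increasing and concave, with $\ell'(0)=\frac13$; the concavity is the classical inequality $G^3>\cosh\xi$. Second, $G''\ge G/3$, by comparison of power series. Third, multiplying this by $2G'$ and integrating gives $\ell^2\ge(1-F^2)/3$.

Put $N=\gamma^{-1}\sin\chi$ and $Z=G-N$, so that $p'=\gamma FZ$. As $s\to-\infty$, expansion of the unstable manifold gives

$$
q\sim\mu\xi,\qquad \chi-\vartheta\sim\frac{\gamma\,\xi^2}{14\cos\vartheta},\qquad Z\sim\frac2{21}\xi^2,
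$$

and these expansions can be differentiated. In particular, $p$, $q$ and $Z$ are initially positive.

**The ascent to $\chi=\pi/2$.** Suppose that $p,q,Z>0$ and $\chi<\pi/2$ up to the present time. Then $N\ge1$, so $FZ\le1-F$. Since $\cos\chi$ has been decreasing,

$$
q^2=2\int\cos\chi\,d(-F)\ge2(1-F)\cos\chi .
$$

Direct differentiation gives

$$
Z''=G''q^2+(\ell^2-FZ)\cos\chi+Np^2,
$$

$$
q''=(\ell'-\ell^2)Fq\cos\chi-\ell Fp\sin\chi\le\tfrac13Fq\cos\chi .
$$

Therefore

$$
\begin{aligned}
(Z'q-Zq')'&\ge q\cos\chi\left[2G''(1-F)+\ell^2-\tfrac43FZ\right]\\
&\ge\tfrac13\,q\cos\chi\,(1-F)(2G+F-3)>0,
\end{aligned}
$$

where we used $2G+1/G>3$ for $G>1$.

The quantity $Z'q-Zq'$ vanishes at $s=-\infty$, so $Z/q$ is increasing. Hence $Z$ stays positive, and $p$ and $q$ increase, until $\chi$ reaches $\pi/2$ at a finite time. Label the values at that time by the subscript $1$. The inequality $Z_1>0$ means that $F_1<\gamma$.

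**The case $\gamma\le\frac13$.** By (C1),

$$
\tfrac12q_1^2>\cos\vartheta-\tfrac\pi2\gamma>\gamma>F_1 .
$$

As long as $q>0$, we have $\frac12q^2\ge\frac12q_1^2-F_1>0$. Thus $q$ never vanishes and $F\le F_1$ from then on. It follows that $p'\ge\gamma-F_1>0$, and $p\to\infty$.

**The case $\gamma>\frac13$.** We first show that $q$ stays positive until $\chi=\pi-\vartheta$. While $q>0$ and $\pi/2\le\chi\le\pi-\vartheta$, the function $Z$ increases and $q$ decreases. So $Z/q$ has been increasing ever since $s=-\infty$.

Use $\xi$ as the independent variable and put $\Phi=\int_0^\xi F\,d\xi'$. From $dp/d\xi=\gamma FZ/q$ we obtain $p\le\gamma\Phi Z/q$, that is,

$$
\frac{d\log p}{d\xi}\ge\frac F\Phi .
$$

On the other hand, $-F''=(\ell'-\ell^2)F$, and $\ell'-\ell^2$ is strictly decreasing. Hence $-F'>(\ell'-\ell^2)\Phi$, that is,

$$
\frac{d\log(-F')}{d\xi}<\frac F\Phi .
$$

The ratio $b=-F'/p=\ell F/p$ is therefore strictly decreasing along the orbit. Now $dq/d\chi=b\cos\chi$, and $(b-b_1)\cos\chi\ge0$. For $\pi/2\le\chi\le\pi-\vartheta$, this gives

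$$
q\ge b_1(\sin\chi-\gamma)+\int_\vartheta^{\pi/2}(b-b_1)\cos\chi\,d\chi .
$$

The first term is nonnegative and the second is a fixed positive number. So $q$ cannot vanish, $Z$ stays positive, and the orbit reaches $\chi=\pi-\vartheta$ with $p>0$.

For $\pi-\vartheta\le\chi\le2\pi+\vartheta$ we have $F\sin\chi\le\gamma$, so $p$ does not decrease. For $\chi\ge2\pi+\vartheta$, equation (C1) gives

$$
\tfrac12p^2\ge\gamma(\chi-\vartheta)-2\ge\tfrac{2\pi}3-2>0 .
$$

Thus $\chi\to\infty$, and the same inequality shows that $p\to\infty$. ∎
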